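\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tO}{\widetilde O}
\newcommand{\inn}{\mathrm{in}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Rupture near the two-phase Stokes and Navier-slip models]{Finite-time rupture for thin film equations arbitrarily close to the two-phase Stokes and Navier-slip models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth positive solutions that rupture in finite time for the two-layer lubrication system with no slip and for the one-layer equation with Navier slip, after modifying the mobility by factors $1+O(h^\alpha)$ that are arbitrarily close to $1$ in a H\"older norm. The modified equations are autonomous and driven by surface tension alone. Global positivity, which is expected for Navier slip, is therefore false or unstable under such lower-order changes. The rupture is of a new kind: the minimum vanishes faster than any power of the remaining time. The question for the unmodified mobilities remains open.
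\end{abstract}

\maketitle

\section{Introduction and the main result}

This paper concerns the breakdown of positive solutions of the system
\begin{equation}\label{S}
\left\{
\begin{aligned}
\p_tf&=-\p_x\Big(\Theta_1f^3a+\frac32f^2g\,b\Big),\\
\p_tg&=-\p_x\Big(\frac32f^2g\,a+(3\Theta_2fg^2+\mu g^3)\,b\Big)
\end{aligned}
\right.
\end{equation}
on $\cI:=(-L,L)$, where
\[
a:=\p_x^3\big((1+R)f+Rg\big),\qquad b:=R\,\p_x^3(f+g),\qquad \Theta_i=\Theta_i(g,\p_xg).
\]
For $\Theta_1=\Theta_2=1$ this is the lubrication model \cite{EMM} for two immiscible viscous layers on a no-slip substrate. The lower layer has thickness $f$, the upper one has thickness $g$, and $R,\mu>0$ are the ratios of the surface tensions and of the viscosities. We impose
\begin{equation}\label{BC}
(f,g)(0)=(f_0,g_0),\qquad \p_xf=\p_xg=\p_x^3f=\p_x^3g=0\quad\text{at }x=\pm L.
\end{equation}
Escher and Matioc \cite{EM} constructed global non-negative weak solutions of this model. Related bilayer systems are treated in \cite{JKT}, and data near a flat state in \cite{BG}. It is not known whether a layer that is initially positive can \emph{rupture}, that is, reach thickness zero in finite time.

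For a single layer, governed by $\p_th+\p_x(h^n\p_x^3h)=0$, this is a classical problem. Positivity is preserved for $n\ge4$ \cite{BF}, for $n\geq 7/2$ \cite{BBDK,BBD}, and, by recent work of Hilder and Jansen \cite{HJ2}, for $n\ge87/38$. The last range includes the no-slip exponent $n=3$. The same authors proved rupture for $0<n<1$ \cite{HJ1}, which is the earlier result closest to ours. The formal analysis of King and Bowen \cite{KB}, as reported in \cite{HJ2}, finds rupture only for $n<2$. Accordingly, \cite{HJ2} expects positivity at the Navier-slip exponent $n=2$, while showing that its entropy method cannot reach this value.

The two-layer system lies exactly at this exponent. Although there is no slip at the substrate, a thin upper layer slides on the lower one, and its effective mobility is quadratic; see \eqref{NF} below. We therefore treat \eqref{S} together with the Navier-slip equation
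\begin{equation}\label{NS}
\p_tg=-\p_x\big((\Theta(g,\p_xg)\,g^2+\sigma g^3)\,\p_x^3g\big),\qquad\sigma\ge0.
\end{equation}

Given $\alpha\in(0,1)$ and $\delta\in(0,1/10]$, we call a function $\Theta=\Theta(h,p)$ on $[0,\infty)\times\R$ an \emph{$(\alpha,\delta)$-factor} if it is smooth for $h>0$, even in $p$, equal to $1$ for $h=0$ and for $h\ge\delta$, and
\[
\|\Theta-1\|_{C^\alpha([0,\infty)\times\R)}\le\delta .
\]
In particular $|\Theta-1|\le\delta h^\alpha$, so the factor disappears when one zooms in at a point of rupture. With such factors both problems remain autonomous, conserve mass, and are invariant under translations and reflections. No energy is supplied, since smooth solutions of \eqref{S} satisfy
\[
\frac{d}{dt}\,\frac12\int_\cI|\p_xf|^2+R|\p_x(f+g)|^2\,dx
=-\int_\cI\Theta_1f^3a^2+3f^2g\,ab+(3\Theta_2f+\mu g)g^2b^2\,dx\le0 .
\]
Both problems are parabolic at positive states. By the standard theory of quasilinear parabolic systems \cite{Ei}, smooth positive $2L$-periodic data have a unique smooth solution for a short time. For even data it is even and satisfies \eqref{BC}.

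Our main result reads as follows.

\begin{thm}\label{T:M}
Let $R,\mu,L>0$, let $\gamma>0$ be sufficiently small, and put
\[
\nu:=\frac{1+\gamma}{2\gamma},\qquad A:=10-\frac\gamma{10}.
\]
There is $\alpha\in(0,1)$ such that for every $\delta\in(0,1/10]$ there are $(\alpha,\delta)$-factors $\Theta_1,\Theta_2$, a time $T>0$, and smooth positive data $f_0,g_0$ whose solution of \eqref{S}, \eqref{BC} has the following properties:
\begin{itemize}
\item[(a)] $f$ and $g$ are continuous on $[0,T]\times\overline\cI$, smooth and positive except at $(T,0)$, and $f(T,0)>0$;
\item[(b)] the upper layer ruptures at $(T,0)$, with
\[
g(t,0)=(T-t)^{-\gamma\nu}\exp\big(-20(T-t)^{-\gamma}\big),\qquad \p_x^2g(t,0)=2(T-t)^{-\gamma\nu};
\]
\item[(c)] $g(T,x)$ lies between two positive multiples of $x^2\,\big|\log|x|\big|^{\nu}$ near $x=0$;
\item[(d)] $\Theta_i(g,\p_xg)=1$ for $|x|\le\exp(-A(T-t)^{-\gamma})$.
\end{itemize}
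For each $\sigma\geq0$ the same holds for \eqref{NS}, with one factor $\Theta$ and with $f$ omitted.
\end{thm}

The neck has width $\exp(-10(T-t)^{-\gamma})$, so by (d) the unmodified equations hold throughout the neck and far beyond it. We know of no earlier one-dimensional rupture result for a mobility asymptotic to $h^2$ in the absence of destabilizing terms. Any proof of positivity for Navier slip, or for the system of \cite{EM}, must distinguish the given mobility from those in Theorem \ref{T:M}.

We stress that the theorem does not decide the case $\Theta\equiv1$. The factors are constructed together with the solution, the exponent $\alpha$ is small, and no stability is claimed. The factors absorb an error of relative size $|x|^{c}$. Removing it would require control of the modes $x^{2+ik}$ of the linearization at $x^2$, which grow at the rate $11k^2-k^4$. We do not have this control.

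The mechanism is the following. Write $g=x^2u$ and $z=\log(1/x)$. For the mobility $g^2$, slowly varying coefficients $u$ obey the Burgers equation $\p_tu=6u^2\p_zu$ to leading order. The neck retreats towards $z=\infty$ at a speed proportional to $u^2$ and emits characteristics that carry ever larger values of $u$. It reaches $z=\infty$ in finite time, before any two characteristics cross.

Nearly parabolic profiles also appear in the waiting-time analysis \cite{BKL}. We use Nagumo's norms for the Cauchy--Kovalevskaya theorem (see \cite{W}) and optimal truncation in the manner of Neishtadt \cite{N}. Absorbing an error into a term of controlled regularity follows the philosophy of forced blow-up constructions such as \cite{CM}.

Section \ref{S:2} constructs a rupturing solution near the singular point. Section \ref{S:3} extends it to $\cI$ and proves Theorem \ref{T:M}.

\section{Solutions near the point of rupture}\label{S:2}

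We write $s:=T-t$. All thicknesses are even in $x$. We fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and we put $\theta:=R/(1+R)$ and $f_*:=4/(3\theta)$. This section is devoted to the following local result.

\begin{thm}\label{T:1}
For sufficiently small $\gamma>0$ there are $h_1,s_1,x_1>0$, $\alpha_1\in(0,1)$, and smooth functions $\Theta_1^0,\Theta_2^0$ on $(0,h_1)\times\R$, even in $p$, with
\begin{equation}\label{Th}
|\Theta_i^0-1|+h|\nabla\Theta_i^0|\le Ch^{\alpha_1},
\end{equation}
such that \eqref{S} with these factors has a smooth positive even solution with $g<h_1$ on
\[
D:=\{0\le s\le s_1,\ |x|\le x_1\}\setminus\{(0,0)\}.
\]
It tends to $(f_*,0)$ at $(0,0)$ and satisfies {\rm(b)--(d)} of Theorem \ref{T:M}. For $s=0$ and $0<x\le x_1$ we have $\p_xg>0$ and $ab\ne0$, and the Jacobian of $(s,x)\mapsto(g,\p_xg)$ does not vanish. The same holds for \eqref{NS}, with $f,a$ omitted and $b:=\p_x^3g$.
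\end{thm}

Let $F$ and $G$ be the primitives of $f$ and $g$ that vanish at $x=0$. With coefficients $\vartheta_i(t,x)$ in place of $\Theta_i$, the system integrates to
\begin{equation}\label{Int}
\p_tF+\vartheta_1f^3a+\tfrac32f^2gb=0,\qquad \p_tG+\tfrac32f^2ga+(3\vartheta_2f+\mu g)g^2b=0 .
\end{equation}
For $\vartheta_1=\vartheta_2=1$ this is equivalent to $(a,b)=(a^*,b^*)$, where
\begin{equation}\label{star}
b^*:=-\frac{\p_tG-\frac{3g}{2f}\p_tF}{(\frac34f+\mu g)g^2},\qquad a^*:=-\frac{\p_tF}{f^3}-\frac{3g}{2f}\,b^* .
\end{equation}
For arbitrary positive $f,g$ with $ab\neq0$, the identities \eqref{Int} hold if and only if
\begin{equation}\label{vt}
\vartheta_1=1+\frac{a^*-a}{a}+\frac{3g(b^*-b)}{2fa},\qquad
\vartheta_2=1+\frac{f(a^*-a)}{2gb}+\frac{(3f+\mu g)(b^*-b)}{3fb}.
\end{equation}

Set $f=f_*+q-\theta g$ and $Q=\int_0^xq$. Then $a=(1+R)\p_x^4Q$ and $b=\theta(a+\p_x^4G)$. By \eqref{star}, the unmodified system takes the form
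\begin{equation}\label{NF}
g^2\p_x^4\binom GQ=\mathsf N(g,q)\,\p_s\binom GQ,\qquad \mathsf N(0,0)=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\end{equation}
with $\mathsf N$ real analytic near $(0,0)$. Its second line can be written as
\begin{equation}\label{NF2}
\p_x^4Q=n_1(g,q)\frac{\p_tG}{g}+n_2(g,q)\p_tQ,\qquad n_*:=n_1(0,0)=\frac{2}{(1+R)f_*^2},
\end{equation}
with $n_1,n_2$ analytic.

Equation \eqref{NS} with $\Theta=1$ is the case $Q=0$, $\mathsf N=\operatorname{diag}((1+\sigma g)^{-1},0)$ of \eqref{NF}. For this equation \eqref{star} and \eqref{vt} are replaced by
\[
b^*=-\frac{\p_tG}{g^2+\sigma g^3},\qquad\vartheta=1+(1+\sigma g)\frac{b^*-b}b .
\]
With these changes, and with all references to $f,a,Q$ dropped, every argument below applies to \eqref{NS}.

\subsection{An exact solution in the neck}

In this subsection constants do not depend on $\gamma$. Put
\[
\e:=s^\gamma,\quad \kappa:=s^{-\gamma\nu},\quad \ell:=e^{-10/\e},\quad\lambda:=\kappa\ell^2,\quad \xi:=x/\ell,\quad y:=\e\log\xi .
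\]
We seek $(G,Q)=\kappa\ell^3(M,P)(\xi,\e,\lambda)$. Primes denote $\xi$-derivatives and $H:=M'$, so that $g=\lambda H$. Since $1/s=\e\kappa^2$, equation \eqref{NF} becomes
\begin{equation}\label{In}
\binom MP''''=H^{-2}\,\mathsf N(\lambda H,\lambda P')\,\cS\binom MP,
\end{equation}
where
\[
\cS:=10\gamma\,(3-\xi\p_\xi+2\lambda\p_\lambda)+\e\Big(\gamma\e\p_\e-\frac{1+\gamma}2(1+\lambda\p_\lambda)\Big).
\]

Let $\Gamma$ be the union of $[-1,1]$ and the sector $|\operatorname{Im}\log\xi|\le\operatorname{Re}\log\xi$ on the Riemann surface of the logarithm, joined at $\xi=1$. Set $\eta:=|\xi|$ on the interval and $\eta:=1+\log|\xi|$ on the sector. Then $|1+\xi^2|\ge ce^{2\eta}$ on $\Gamma$. Let $I$ denote integration from $0$, first along the interval and then along a ray in $\log\xi$. On these paths $|d\xi|\le\sqrt2\,e^\eta d\eta$.

We work with series $\Phi=\sum_{k,j\ge0}\Phi_{kj}(\xi)\e^k\lambda^j$ whose coefficients are continuous on $\Gamma$ and holomorphic inside the sector. Define
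\[
W_{kj}:=(1+\eta)^ke^{2j\eta},\qquad \omega_{kj}:=\frac{W_{kj}}{1+\eta}\quad\text{for }(k,j)\ne(0,0),\qquad\omega_{00}:=\frac1{(1+\eta)^{2}} .
\]
For $m\in\mathbb Z$, let $\cA^m$ be the Banach space of series such that
\[
\|\Phi\|_{\cA^m}:=\sum_{k,j}\gamma^{k+j}\sup_\Gamma\frac{|\Phi_{kj}|}{e^{m\eta}W_{kj}}<\infty
\]
and each quotient $\Phi_{k0}/(e^{m\eta}W_{k0})$ has a limit as $\xi\to+\infty$ along the real axis. Define $\cB^m$ in the same way with $\omega_{kj}$ in place of $W_{kj}$.

\begin{lemma}\label{L:1}
For small $\gamma$, equation \eqref{In} has a solution
\[
M=\xi+\xi^3/3+I^4\phi_1,\qquad P=I^4\phi_2,\qquad\|\phi_i\|_{\cB^{-1}}\le C\gamma,
\]
whose coefficients are real for real $\xi$ and odd on $[-1,1]$.
\end{lemma}

\begin{proof}
The weights give $\cB^m\subset\cA^m$, $\cA^m\cA^{m'}\subset\cA^{m+m'}$ and $\cA^m\cB^{m'}\subset\cB^{m+m'}$, each with norm at most one. Multiplication by $\e$ maps $\cA^m$ to $\cB^m$, and multiplication by $\lambda$ maps $\cA^2$ to $\cA^0$, both with norm at most $\gamma$.

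All weights except $\omega_{00}$ are non-decreasing in $\eta$, and $\int_0^\eta e^{\eta'}\omega_{00}\,d\eta'\le Ce^\eta\omega_{00}$. Hence $I$ maps $\cA^m$ to $\cA^{m+1}$ and $\cB^m$ to $\cB^{m+1}$ for $m\ge0$. Moreover,
\[
\int_0^\eta\omega_{00}\le1,\qquad k\int_0^\eta\omega_{kj}\le W_{kj},\qquad j\int_0^\eta\omega_{kj}\le\omega_{kj}.
\]
Therefore $I$ and $\e\p_\e I$ are bounded from $\cB^{-1}$ to $\cA^0$, and $\lambda\p_\lambda I$ is bounded from $\cB^{-1}$ to $\cB^0$. The required limits as $\xi\to+\infty$ exist by l'H\^opital's rule, or by integrability of $\omega_{00}$.

We have $(3-\xi\p_\xi)I^4\phi=-I^3(\xi\phi)$ and $(3-\xi\p_\xi)(\xi+\xi^3/3)=2\xi\in\cB^3$. It follows that
\[
\|\cS(\xi+\xi^3/3)\|_{\cB^3}\le C\gamma,\qquad \|\cS I^4\phi\|_{\cB^3}\le C\gamma\|\phi\|_{\cB^{-1}} .
\]
On a fixed small ball of $(\cB^{-1})^2$, the series $H^{-2}=(1+\xi^2+I^3\phi_1)^{-2}$ is a bounded Lipschitz function of $\phi$ with values in $\cA^{-4}$. For small $\gamma$ the same is true of $\mathsf N(\lambda H,\lambda P')$, with values in the Banach algebra $\cA^0$. So the right side of \eqref{In} maps this ball to $(\cB^{-1})^2$ with norm and Lipschitz constant at most $C\gamma$. It preserves reality and oddness, and the contraction principle applies.
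\end{proof}

The series converge for $|\e|(1+\eta)\le\gamma$ and $|\lambda|e^{2\eta}\le\gamma$, and \eqref{In} shows that their sums are smooth in the real variable $\xi$. For small $s$ we thus obtain a solution $(G^\inn,Q^\inn)$ of \eqref{NF}, odd in $x$, on the set $|x|\le\ell e^{\gamma/(5\e)}$. On this set
\begin{equation}\label{H}
H=(1+\xi^2)(1+O(\gamma)),\qquad H'^2\le4(1+C\gamma)H .
\end{equation}
Since $H=1$ and $H''=2$ at $\xi=0$, this solution satisfies (b).

Let $M^0:=M|_{\lambda=0}$ and $G^0:=\kappa\ell^3M^0$. The form of $\mathsf N(0,0)$ gives $P|_{\lambda=0}=0$ and
\begin{equation}\label{G0}
\p_tG^0+(\p_xG^0)^2\p_x^4G^0=0,\qquad |M-M^0|+|P|\le C|\lambda|e^{5\eta}.
\end{equation}
Put $m_k:=\lim_{\xi\to+\infty}M_{k0}/(\xi^3\log^k\xi)$ and $w(y):=\sum_k m_ky^k$. By Lemma \ref{L:1},
\begin{equation}\label{w}
3w(y)=1+O(\gamma),\qquad |w'(y)|\le C\qquad\text{for }|y|\le\gamma/2 .
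\end{equation}
Dominated convergence and l'H\^opital's rule show that
\begin{equation}\label{lim}
\frac{M^0}{\xi^3},\quad\frac{H}{3\xi^2},\quad\frac{H'}{6\xi}\ \longrightarrow\ w(y)\qquad\text{as $s\to0$, uniformly for }y\in\Big[\frac\gamma{20},\frac\gamma5\Big].
\end{equation}
We set $w_*:=w(\gamma/10)$ and $c_*:=54w_*^2=6+O(\gamma)$. The \emph{core} is the set
\[
\{s>0,\ |x|\le e^{-A/\e}\},
\]
which for $x>0$ is given by $y\le\gamma/10$.

\begin{lemma}\label{L:2}
If $\gamma$ is small, then at all points of the core with $x\neq0$,
\[
\frac12\log\frac1g\cdot\Big(\frac{(\p_xg)^2}{12w_*g}\Big)^{-1/\nu}\ge A-o(1),
\]
uniformly as $s\to0$.
\end{lemma}

\begin{proof}
Let $y_+:=\e\log\max\{1,|\xi|\}$. Since $\kappa^{-1/\nu}=\e$, the left side equals
\[
(10-y_++o(1))\Big(\frac{H'^2}{12w_*H}\Big)^{-1/\nu}.
\]
Note that $1/\nu\le2\gamma$. If $y_+\le\gamma/20$, then \eqref{H} and \eqref{w} bound this expression from below by $10-\gamma/20-C\gamma^2-o(1)$, which exceeds $A$. If $\gamma/20\le y_+\le\gamma/10$, then by \eqref{lim} it converges uniformly to $(10-y_+)(w(y_+)/w_*)^{-1/\nu}$. This function has logarithmic derivative at most $-1/10+C\gamma<0$ and equals $A$ at $y_+=\gamma/10$.
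\end{proof}

\subsection{An approximate solution outside the core}

From now on $\gamma$ is fixed and constants may depend on it. For $x>0$ we introduce coordinates $(\tau,\beta)$ by
\[
s=(1-\tau)e^{-\beta/\gamma},\qquad z:=\log(1/x)=(A-c_*\tau)e^\beta .
\]
The lines $\beta=\text{const}$ are the Burgers characteristics described in the introduction. Let
\[
J(\tau):=A-c_*\tau+c_*(1-\tau)/\gamma,\qquad\rho:=1+\gamma/4,\qquad\rho':=1+\gamma/8 .
\]
The only zero of $J$ is $1+\gamma(A-c_*)/(c_*(1+\gamma))>\rho$. The function $sz^{1/\gamma}$ depends on $\tau$ alone and has derivative $-(A-c_*\tau)^{1/\gamma-1}J$. Hence $(\tau,\beta)$ are smooth coordinates for $0\le\tau\le\rho'$. The line $\tau=0$ is the boundary of the core, the line $\tau=1$ is $s=0$, and $2e^\beta\le z\le10e^\beta$.

For large $\beta$ we write $U=\tO(x^m)$ if each derivative of $U$ in $(\tau,\beta)$ is bounded by $x^m$ times a power of $z$. One may equivalently use derivatives in $(t,z)$. We write $U\approx x^m$ if also $1/U=\tO(x^{-m})$.

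Define
\[
Y:=\frac1J\Big(\p_\beta+\nu-\frac{1-\tau}\gamma\p_\tau\Big),\qquad X:=e^{-\beta}Y,
\]
\[
B_1:=1-X/3,\qquad B_2:=(1-X)(1-X/2)(1-X/3).
\]
The chain rule gives $\p_z(e^{\nu\beta}V)=e^{\nu\beta}XV$ and $e^{-\beta/\gamma}\p_t=\p_\tau+c_*e^\beta\p_z$. For $G=w_*x^3e^{\nu\beta}V$ we therefore have
\begin{equation}\label{der}
\begin{gathered}
g=3w_*x^2e^{\nu\beta}B_1V,\qquad\p_xg=6w_*xe^{\nu\beta}(1-X/2)B_1V,\\
\p_x^4G=-6w_*x^{-1}e^{(\nu-1)\beta}YB_2V .
\end{gathered}
\end{equation}
Using $2\nu-1/\gamma=1$, we obtain
\begin{equation}\label{res}
\begin{gathered}
\p_tG+g^2\p_x^4G=w_*x^3e^{(\nu+1/\gamma)\beta}\,\cR[V],\\
\cR[V]:=\p_\tau V+c_*YV-c_*(B_1V)^2YB_2V .
\end{gathered}
\end{equation}
Write $V=1+\psi$, $u:=B_1V-1$ and $v:=B_2V-1$. Since $Y1=\nu/J$,
\[
\cR[V]=\p_\tau\psi-\frac{2c_*\nu}J\psi-\cF[\psi],
\]
where
\[
\cF[\psi]:=c_*\Big(Y(v-\psi)+(2u+u^2)Yv+\frac\nu J\big(u^2+2(u-\psi)\big)\Big).
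\]

Define $\psi^\inn$ by $G^0=w_*x^3e^{\nu\beta}(1+\psi^\inn)$. Then $\cR[1+\psi^\inn]=0$ and
\[
1+\psi^\inn=(1-\tau)^{-\gamma\nu}\frac{M^0(\xi,\e)}{w_*\xi^3},
\]
where $\e=(1-\tau)^\gamma e^{-\beta}$ and $\e\log\xi=10-(A-c_*\tau)(1-\tau)^\gamma$. The last quantity equals $\gamma/10$ at $\tau=0$. So for some $r_0>0$, the function $\psi^\inn$ is holomorphic and bounded for $|\tau|<2r_0$, $|\operatorname{Im}\beta|<2/3$ and large $\operatorname{Re}\beta$. By \eqref{lim} and Vitali's theorem, it converges as $\operatorname{Re}\beta\to\infty$ to a holomorphic function of $\tau$ that vanishes at $0$. Thus
\begin{equation}\label{small}
|\psi^\inn|\le C|\tau|+o(1)\qquad\text{for }|\tau|\le r_0,\ |\operatorname{Im}\beta|\le1/2,
\end{equation}
and all derivatives of $\psi^\inn$ are bounded on this set.

\begin{lemma}\label{L:3}
For every sufficiently small $c_1>0$ there are $r,\alpha_0\in(0,1)$, $\beta_0\in\R$, and a smooth real function $\psi$ on $[0,\rho']\times[\beta_0,\infty)$, bounded with all its derivatives, such that
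\begin{itemize}
\item[(i)] $\|\psi\|_{C^1}\le Cc_1$ with $C$ independent of $c_1$, and $\psi(0,\beta)\to0$ as $\beta\to\infty$;
\item[(ii)] $\cR[1+\psi]=\tO(x^{\alpha_0})$;
\item[(iii)] $\psi-\psi^\inn=\tO(x^{\alpha_0})$ for $0\le\tau\le r/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a large real $\beta_*$. For $0<r\le1$ and holomorphic $U$, let
\[
d_r:=1-r^{-1}\big(|\tau|/\rho+2|\beta-\beta_*|\big),\qquad\|U\|_{k,r}:=\sup_{d_r>0}d_r^k|U| .
\]
These norms decrease in $k$, and $\|U_1U_2\|_{i+k,r}\le\|U_1\|_{i,r}\|U_2\|_{k,r}$. Put
\[
\mathsf e(\tau):=\exp\int_0^\tau\frac{2c_*\nu}J,\qquad KU(\tau,\beta):=\int_0^\tau\frac{\mathsf e(\tau)}{\mathsf e(\tau')}U(\tau',\beta)\,d\tau' .
\]
Cauchy's estimate on polydiscs of radius $rd_r/(C(k+1))$ and radial integration give
\begin{equation}\label{Nag}
\begin{gathered}
\|YU\|_{k+1,r}\le\frac{C(k+1)}r\|U\|_{k,r},\qquad \|KU\|_{k,r}\le Cr\|U\|_{k,r},\\
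\|KU\|_{k,r}\le\frac{Cr}k\|U\|_{k+1,r}\quad(k\ge1).
\end{gathered}
\end{equation}

\emph{Step 1: a formal solution.} Obtain $\cF_\zeta$ and $\cR_\zeta$ by replacing $X$ with $\zeta X$, and consider the equation
\begin{equation}\label{fp}
\Psi=\zeta\,\mathsf e(\tau)\psi^\inn(0,\beta)+K\cF_\zeta[\Psi]
\end{equation}
for a formal series $\Psi=\sum_{k\ge1}\zeta^k\psi_k$. The coefficient of $\zeta^k$ in $\cF_\zeta[\Psi]$ involves only $\psi_1,\dots,\psi_{k-1}$. So the $\psi_k$ are determined recursively. They do not depend on $\beta_*$ and are real for real arguments.

Let $N:=\lfloor c_1e^{\beta_*}\rfloor+1$, $d_0:=(1-\rho'/\rho)/3$ and $\Lambda:=e^2/d_0$. On series modulo $\zeta^{N+1}$ we use the algebra norm
\[
|||U|||:=\sum_{k=0}^N\Lambda^k\|U_k\|_{k,1}.
\]
By \eqref{Nag}, $K$ is bounded in this norm, and $\zeta X$ has norm at most $CNe^{-\beta_*}\le Cc_1$. Furthermore,
\[
|||K(U\,Y\widetilde U)|||\le C\,|||U|||\;|||\widetilde U|||\qquad\text{if $\widetilde U$ has no constant term}.
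\]
Indeed, in a term of total degree $k\geq1$, the operator $Y$ costs a factor at most $C(k+1)$ and $K$ gains a factor $1/k$.

By \eqref{small}, the first term on the right of \eqref{fp} has norm at most $c_1$ when $\beta_*$ is large. For $|||\Psi|||\le1$ the whole right side therefore has norm at most $C(c_1+|||\Psi|||^2)$. If $c_1$ is small, it preserves a ball of radius $C'c_1$. Iterating $N$ times from zero produces the solution modulo $\zeta^{N+1}$. Hence
\begin{equation}\label{psik}
|\psi_k|\le Cc_1e^{-2k}\qquad\text{on }\{d_1>d_0\},\quad 1\le k\le N .
\end{equation}

The polynomial $\zeta\mapsto\cR_\zeta[1+\sum_{k\le N}\zeta^k\psi_k]$ is divisible by $\zeta^{N+1}$. By \eqref{psik} and Cauchy's estimates, it is bounded for $|\zeta|\le e$ on $\{d_1\ge2d_0\}$. Schwarz's lemma shows that $\psi^N:=\sum_{k\le N}\psi_k$ satisfies
\begin{equation}\label{resN}
|\cR[1+\psi^N]|\le Ce^{-N}\quad\text{on }\{d_1\ge2d_0\},\qquad\psi^N(0,\beta)=\psi^\inn(0,\beta).
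\end{equation}

\emph{Step 2: comparison with the exact solution.} Let $r\le\min\{r_0,1\}/2$ and $E:=\psi^\inn-\psi^N$. On $\{d_r>0\}$ we have
\[
E=K\big(\cF[\psi^\inn]-\cF[\psi^N]\big)+O(e^{-N})
\]
and
\[
\cF[\psi^\inn]-\cF[\psi^N]=c_*Y(B_2-1)E+b_0\,YB_2E+b_1E+b_2XE .
\]
Here $b_0=c_*((B_1(1+\psi^\inn))^2-1)$, so $|b_0|\le Cr+o(1)$ by \eqref{small}. The functions $b_1,b_2$ are bounded independently of $r$ and $\beta_*$. As long as $(k+3)e^{-\beta_*}\le r$, the estimates \eqref{Nag} give
\[
\|E\|_{k+3,r}\le C\Big(r+o(1)+\frac{(k+3)e^{-\beta_*}}r\Big)\|E\|_{k,r}+Ce^{-N}.
\]
Choose first $r$ and then $c_2\le c_1/3$ so small that the factor in front of $\|E\|_{k,r}$ is at most $1/16$ for $k+3\le3c_2e^{\beta_*}$ and large $\beta_*$. With $n:=\lfloor c_2e^{\beta_*}\rfloor$, iteration yields $\|E\|_{3n,r}\le C(16^{-n}+e^{-N})$. Since $N\ge3n$,
\begin{equation}\label{cmp}
|\psi^\inn-\psi^N|\le C2^{-n}\qquad\text{on }\{d_r\ge1/2\}.
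\end{equation}

\emph{Step 3: summation.} For real $(\tau,\beta)$ define
\[
\psi:=\sum_{k\ge1}\chi\Big(\frac{2k}{c_1e^\beta}\Big)\psi_k .
\]
The segment $[0,\rho']\times\{\beta_*\}$ lies in $\{d_1\ge3d_0\}$. On it, \eqref{psik} and Cauchy's estimates show that every derivative of $\psi$ is bounded, that $\psi$ and its first derivatives are $O(c_1)$, and that every derivative of $\psi-\psi^N$ is $O(\exp(-c_1e^{\beta_*}))$. Also $\psi(0,\beta)=\psi^\inn(0,\beta)\to0$. This proves (i). Since $\beta_*$ is arbitrary and $z\le10e^{\beta_*}$, assertions (ii) and (iii) follow from \eqref{resN}, \eqref{cmp} and Cauchy's estimates, with $\alpha_0=c_2/20$.
\end{proof}

\subsection{Matching the two solutions}

In what follows $c_1$ is fixed sufficiently small, and $\beta_0$ is increased when necessary. Let $\chi_*:=\chi(8\tau/r)$. In the core we take $(G,Q)=(G^\inn,Q^\inn)$. Outside it we set
\[
G:=\chi_*G^\inn+(1-\chi_*)w_*x^3e^{\nu\beta}(1+\psi).
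\]
By \eqref{G0} and Cauchy's estimates on polydiscs of radius $1/z$ in $(\tau,\beta)$, both $G^\inn-G^0$ and $Q^\inn$ are $\tO(x^5)$ for $0\le\tau\le r/4$. Lemma \ref{L:3} then gives
\[
G=w_*x^3e^{\nu\beta}V,\qquad V=1+\psi+\tO(x^{\alpha_0}).
\]
The quantities $B_1V$ and $(1-X/2)B_1V$ are $1+O(c_1)$, and $YB_2V=\nu/J+O(c_1)$ is bounded away from zero. From \eqref{der} and \eqref{res} we obtain
\begin{equation}\label{Gest}
\begin{gathered}
0<g\approx x^2,\qquad 0<\p_xg\approx x,\qquad\p_tG\approx x^3,\\
\p_x^4G=-\frac{\p_tG}{g^2}\big(1+\tO(x^{\alpha_0})\big).
\end{gathered}
\end{equation}
Evaluating \eqref{der} at $\tau=1$ gives (c).

For $s\ge0$ we extend $Q$ from the core by integrating
\[
\p_x^4Q=\chi_*\p_x^4Q^\inn+(1-\chi_*)n_*\frac{\p_tG}g .
\]
The function $Q-\chi_*Q^\inn$ vanishes in the core and for $\tau\le r/8$, and its fourth $x$-derivative is $\tO(x)$. Hence $Q=\tO(x^5)$. Using \eqref{NF2} for $(G^\inn,Q^\inn)$ where $\chi_*\neq0$, we find
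\[
\p_x^4Q=n_*\frac{\p_tG}g\big(1+\tO(x^{\alpha_0})\big).
\]
Now put $f=f_*+\p_xQ-\theta g$. By \eqref{star} and \eqref{Gest},
\[
a,\ a^*=\frac{2\p_tG}{f_*^2g}\big(1+\tO(x^{\alpha_0})\big)\approx x,\qquad
b,\ b^*=-\frac{\theta\,\p_tG}{g^2}\big(1+\tO(x^{\alpha_0})\big)\approx x^{-1}.
\]
So \eqref{Int} holds for $0\le\tau\le1$ with the coefficients \eqref{vt}, and
\begin{equation}\label{vtest}
\vartheta_i=1+\tO(x^{\alpha_0}),\qquad\vartheta_i=1\quad\text{for }\tau\le r/8 .
\end{equation}
In the core it holds with $\vartheta_i=1$. After even reflection, $f$ and $g$ are smooth and positive on $D$ for small $s_1,x_1$, and they tend to $(f_*,0)$ at $(0,0)$.

\subsection{The coefficients as functions of height and slope}

It remains to remove the explicit dependence of $\vartheta_i$ on $(t,x)$. On $\{0<h<1,\ p>0\}$ we use the coordinates $(\hat\tau,\hat\beta)$ defined by
\[
\hat\beta:=\frac1\nu\log\frac{p^2}{12w_*h},\qquad A-c_*\hat\tau:=\frac12e^{-\hat\beta}\log\frac1h .
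\]
Insert $(h,p)=(g,\p_xg)$. By \eqref{der},
\[
\hat\beta=\beta+\nu^{-1}\log V+o(1),\qquad A-c_*\hat\tau=(A-c_*\tau)V^{-1/\nu}+o(1),
\]
where the errors and all their derivatives tend to zero as $\beta\to\infty$. On the convex set $[0,\rho']\times[\beta_0,\infty)$, the map $\Xi:(\tau,\beta)\mapsto(\hat\tau,\hat\beta)$ thus differs from the identity by $O(c_1)$ in $C^1$. It is therefore a proper smooth embedding whose inverse has bounded derivative, and $\p_\tau\hat\tau\ge1/2$.

Since $V(0,\beta)\to1$, we have $\hat\tau=o(1)$ on $\tau=0$. Hence $\hat\tau\ge r/32$ whenever $\tau\ge r/8$. On the other hand, Lemma \ref{L:2} says that $\hat\tau\le o(1)$ in the core. For small $s_1$, the values of $(g,\p_xg)$ in the core consequently avoid $\Xi(\{\tau\ge r/8\})$.

By \eqref{vtest} and $z\ge2e^\beta$, all derivatives of $\vartheta_i-1$ in $(\tau,\beta)$ are $O(\exp(-\alpha_0e^\beta))$. Seeley's operator \cite{Se} is a linear extension operator across an endpoint that is bounded on every $C^m$. Applying it in $\tau$, we extend $\vartheta_i-1$ to $\tau\le\rho'$ with the same bounds, so that it vanishes near $\tau=\rho'$.

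Define $\Theta_i^0:=\vartheta_i\circ\Xi^{-1}$ on the image of $\Xi$, put $\Theta_i^0:=1$ elsewhere in $\{p\geq0\}$, and extend evenly in $p$. This function is smooth for $0<h<h_1$, provided $h_1$ is so small that the image of the edge $\beta=\beta_0$ lies in $\{h>h_1\}$. On the image of $\Xi$ we have $p\ge h\ge\exp(-21e^\beta)$, and the derivatives of $(\hat\tau,\hat\beta)$ with respect to $(\log h,\log p)$ are bounded. This gives \eqref{Th} with $\alpha_1=\alpha_0/21$.

Shrink $s_1$ and $x_1$ so that $g<h_1$ on $D$. By the injectivity of $\Xi$ and the separation just proved, $\Theta_i^0(g,\p_xg)=\vartheta_i$ throughout $D$. In particular (d) holds. The Jacobian of $(s,x)\mapsto(g,\p_xg)$ does not vanish outside the core because $\Xi$ is an embedding. Theorem \ref{T:1} is proved.

\section{Rupture on the whole interval}\label{S:3}

We now prove Theorem \ref{T:M}. Let $(f,g)$ and $\Theta_i^0$ be given by Theorem \ref{T:1}. Denote by $(f_T,g_T)$ the profile at $s=0$ and by $(F_T,G_T)$ its primitive. For $x\neq0$ we extend $(F,G)$ smoothly to small negative $s$.

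Put $\alpha:=\alpha_1/2$ and
\[
\Theta_i^1:=1+\chi(h/h_0)(\Theta_i^0-1),
\]
with the value $1$ at $h=0$. By \eqref{Th}, $\|\Theta_i^1-1\|_{C^\alpha}\le Ch_0^\alpha$. Given $\delta$, we fix $h_0<\min\{\delta,h_1\}/2$ such that this norm is at most $\delta/2$. Then we fix $x_0<\min\{x_1,L\}/5$ with $g_T(4x_0)<h_0$. For small $s\ge0$, the pair $(f,g)$ solves \eqref{S} with the factors $\Theta_i^1$ on $|x|\le4x_0$.

Choose smooth, positive, even, $2L$-periodic functions whose primitives coincide with $(F_T,G_T)$ on $[x_0/4,4x_0]$, the second of them being at least $g_T(3x_0)$ on $[3x_0,L]$. This is possible because $F_T,G_T>0$ for $x>0$ and $g_T$ is increasing. Let $(f^\flat,g^\flat)$ be the smooth positive solution of \eqref{S} with these data and the factors $\Theta_i^1$ on some interval $[0,t_1]$. Let $(F^\flat,G^\flat)$ be its primitive.

For small $T>0$ define
\[
(\hat F,\hat G)(t,x):=\chi\Big(\frac{|x|}{x_0}\Big)(F,G)\big|_{s=T-t}+\Big(1-\chi\Big(\frac{|x|}{x_0}\Big)\Big)(F^\flat,G^\flat)(t+T,x),
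\]
and put $(\hat f,\hat g):=\p_x(\hat F,\hat G)$. For $0\le t\le T$ this pair satisfies the boundary conditions. It solves \eqref{S} with the factors $\Theta_i^1$ except where $x_0\le|x|\le2x_0$.

Consider the rectangle $Z:=[-T,2T]\times[x_0/2,3x_0]$. On $[x_0/2,3x_0]$, the function $(F,G)$ at $s=0$ and the function $(F^\flat,G^\flat)$ at time $0$ coincide. They both satisfy \eqref{Int} with the factors $\Theta_i^1$, so their first time derivatives coincide as well. Consequently, on $Z$,
\begin{equation}\label{close}
(\hat F,\hat G)=(F_T,G_T)+O(T),\qquad\p_t(\hat F,\hat G)=\p_t(F,G)\big|_{s=0}+O(T)
\end{equation}
in every $C^m$-norm in $x$. All derivatives of $(\hat F,\hat G)$ on $Z$ are bounded independently of $T$.

For small $T$, Theorem \ref{T:1} and \eqref{close} have two consequences. First, $\hat f,\hat g>0$ and $\hat a\hat b\ne0$ on $Z$. So \eqref{vt} defines coefficients $\hat\vartheta_i$ for which $(\hat F,\hat G)$ solves \eqref{Int} there. For $0\le t\le T$, the defects
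\[
\Delta_i:=\hat\vartheta_i-\Theta_i^1(\hat g,\p_x\hat g)
\]
vanish for $x\notin[x_0,2x_0]$ and satisfy $\Delta_i=O(T)$ and $\nabla_{t,x}\Delta_i=O(1)$. Applying Seeley's operator in the variable $t/T$, we extend them from $0\le t\le T$ to smooth functions with the same bounds and with support in $[-T/2,3T/2]\times[x_0,2x_0]$.

Second, $\Phi:=(\hat g,\p_x\hat g)$ is a local diffeomorphism from $Z$ into $\{p>0\}$, with bounds on $D\Phi^{-1}$ and $D^2\Phi$ that do not depend on $T$. It is also injective. Indeed, $g_T'>0$, so two points with the same image are at distance $O(T)$, and at such distances $\Phi$ is injective.

Define $\Theta_i^2:=\Delta_i\circ\Phi^{-1}$ on $\Phi(Z)$, extended by zero and then evenly in $p$. This function is smooth, with $\Theta_i^2=O(T)$ and $\nabla\Theta_i^2=O(1)$. Hence $\|\Theta_i^2\|_{C^\alpha}\le CT^{1-\alpha}$. On its support, $h$ lies within $O(T)$ of $[g_T(x_0),g_T(2x_0)]$. For small $T$ it follows that
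\[
\Theta_i:=\Theta_i^1+\Theta_i^2
\]
is an $(\alpha,\delta)$-factor.

Finally, uniformly in $0\le t\le T$ as $T\to0$,
\[
\hat g\le g_T(x_0/2)+o(1)\quad\text{for }|x|\le x_0/2,\qquad \hat g\ge g_T(3x_0)-o(1)\quad\text{for }3x_0\le|x|\le L .
\]
So $\Theta_i^2(\hat g,\p_x\hat g)$ vanishes on these two sets, while it equals $\Delta_i$ for $x_0/2\le x\le3x_0$. Thus $(\hat f,\hat g)$ solves \eqref{S}, \eqref{BC} on $[0,T)$ with the factors $\Theta_i$ and with the smooth positive data $(\hat f,\hat g)(0)$. It coincides with the solution of Theorem \ref{T:1} for $|x|\le x_0$, and therefore has the properties (a)--(d). This completes the proof of Theorem \ref{T:M}.\qed

\end{document}
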